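# Completeness for the Behavioural Distance of Regular Expressions by Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages are close in the shortest-distinguishing-word distance when only long words tell them apart. Różowski showed that a quantitative equational theory, REG, derives exactly the valid rational upper bounds on this distance between regular expressions. We give a short proof of that theorem, for the same axioms and every discount factor in $(0,1)$. Finite sums of words can be compared summand by summand, and every expression is provably as close as we like to such a sum. Both facts come from one inequality, and completeness follows by the triangle inequality. The proof needs no automata, derivatives of expressions, lattices of pseudometrics or Banach spaces.

## 1 Introduction

An equivalence between transition systems says whether two states behave alike. A *behavioural distance* also says how much they differ when they do not [3]. If behaviours are written as expressions, either kind of comparison can be axiomatised. Salomaa did this for language equivalence of regular expressions [11]. For distances, one can use the quantitative equational logic of Mardare, Panangaden and Plotkin [7], in which a judgement $e\equiv_\varepsilon f$ bounds the distance between $e$ and $f$ by a rational number $\varepsilon$.

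The distance considered here depends on a real discount factor $\lambda\in(0,1)$. For languages $L$ and $M$ with symmetric difference $L\triangle M$, it is

$$d(L,M)=\max\{\lambda^{|w|}\mid w\in L\triangle M\},\tag{1}$$

where, as everywhere below, $\max\emptyset=0$. For instance, the languages of $(a;a)^*$ and $1+a;a$ first disagree on $aaaa$, so they are at distance $\lambda^4$. Różowski [9] introduced the theory REG and proved that, for all regular expressions $e,f$ and all rational $\varepsilon\ge0$,

$$\vdash e\equiv_\varepsilon f\quad\iff\quad d([\![e]\!],[\![f]\!])\le\varepsilon .$$

The hard direction is completeness, from right to left. The proof in [9] builds a finite automaton from Brzozowski derivatives [4] and studies an operator on the lattice of pseudometrics on its states. It shows that this operator is cocontinuous and has a unique fixpoint, and then reproduces its iterates inside the logic by means of a normal form theorem.

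We instead regard the infimum of the derivable bounds as a second distance on expressions, and compare the two distances on a dense subset: the finite sums of words. Reducing to recursion-free terms in this way follows an idea of Larsen, Fahrenberg and Thrane [6]. The argument is self-contained and uses no lemma of [9]. It is laid out as follows.

- Section 2 fixes notation.
- Section 3 records the elementary properties of $d$.
- Section 4 states the theory REG and proves it sound.
- Section 5 proves completeness.
- Section 6 compares the proof with earlier work.

## 2 Preliminaries

**Regular expressions.** Fix a finite alphabet $A$. The empty word is written $\langle\rangle$. A word $v$ is a *factor* of $w$ if $w=uvu'$ for some words $u,u'$. The set $\mathsf{Exp}$ is generated by

$$e,f::=0\mid 1\mid a\in A\mid e+f\mid e;f\mid e^* ,$$

with $;$ binding more tightly than $+$. The language $[\![e]\!]\subseteq A^*$ is obtained by reading $0$, $1$ and $a$ as $\emptyset$, $\{\langle\rangle\}$ and $\{a\}$, and the three operations as union, concatenation and Kleene star.

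**Pseudometric spaces.** A *pseudometric* is a symmetric function $\rho\colon X\times X\to[0,\infty)$ that vanishes on the diagonal and satisfies the triangle inequality. An operation $o\colon X^n\to X$ is *nonexpansive* if

$$\rho\big(o(x_1,\dots,x_n),o(y_1,\dots,y_n)\big)\le\max_i\rho(x_i,y_i)$$

for all arguments.

## 3 Behavioural distance

We need three facts about the distance (1).

**Lemma 1.**

1. *The function $d$ is a pseudometric bounded by $1$.*
2. *Union, concatenation and star are nonexpansive for $d$.*
3. *$d(aL,aM)=\lambda\, d(L,M)$ for every letter $a$.*

*Proof.* The triangle inequality follows from $L\triangle N\subseteq(L\triangle M)\cup(M\triangle N)$, and the rest of item 1 is immediate.

For item 2, let $r\ge0$. Then $d(L,M)\le r$ holds exactly when $L$ and $M$ agree on the set $W_r=\{w\mid\lambda^{|w|}>r\}$, which is closed under taking factors. Whether a word belongs to a union, a concatenation or a star depends only on which of its factors belong to the arguments. So each of these operations preserves agreement on $W_r$.

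Item 3 follows from $aL\triangle aM=a(L\triangle M)$. ∎

We abbreviate $d([\![e]\!],[\![f]\!])$ to $d(e,f)$.

**Remark 2.** The distance is also presented in [9] as the least pseudometric $\rho\le1$ on languages that satisfies

$$\rho(L,M)=\max\Big\{\,[\langle\rangle\in L\triangle M],\ \lambda\max_{a\in A}\rho(L_a,M_a)\Big\}.$$

Here $L_a=\{w\mid aw\in L\}$, and the square bracket is $1$ if its condition holds and $0$ otherwise. The two presentations agree. Sorting the nonempty words of $L\triangle M$ by their first letter shows that $d$ is a solution. For any solution $\rho\le 1$, the number $s=\sup|\rho-d|$ satisfies $s\le\lambda s$, so $\rho=d$. Only (1) is used below.

## 4 Quantitative Axiomatisation

**Quantitative equational theories.** Terms are built like regular expressions, but may also contain metavariables. A *quantitative equation* has the form $t\equiv_\varepsilon s$. Subscripts are always nonnegative rationals. The rules of the logic [7], in the form used in [9], are listed below. The letters $\Gamma,\Theta$ range over sets of quantitative equations.

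| Rule | Statement |
|---|---|
| (Refl) | $\vdash t\equiv_0t$ |
| (Symm) | $t\equiv_\varepsilon s\vdash s\equiv_\varepsilon t$ |
| (Triang) | $t\equiv_\varepsilon u,\ u\equiv_{\varepsilon'}s\vdash t\equiv_{\varepsilon+\varepsilon'}s$ |
| (Max) | $t\equiv_\varepsilon s\vdash t\equiv_{\varepsilon'}s$ for $\varepsilon'>\varepsilon$ |
| (Cont) | $\{t\equiv_{\varepsilon'}s : \varepsilon'>\varepsilon\}\vdash t\equiv_\varepsilon s$ |
| (NExp) | $t_1\equiv_\varepsilon s_1,\dots,t_n\equiv_\varepsilon s_n\vdash o(t_1,\dots,t_n)\equiv_\varepsilon o(s_1,\dots,s_n)$ for each operation $o$ |
| (Subst) | if $\Gamma\vdash t\equiv_\varepsilon s$, then $\sigma\Gamma\vdash\sigma t\equiv_\varepsilon\sigma s$ for each substitution $\sigma$ |
| (Cut) | if $\Gamma$ derives every member of $\Theta$, and $\Theta\vdash t\equiv_\varepsilon s$, then $\Gamma\vdash t\equiv_\varepsilon s$ |
| (Assum) | $\Gamma$ derives each of its members |

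**Axiomatisation.** Różowski's theory REG is generated under these rules by the following axioms.

| Axiom | Statement | Axiom | Statement |
|---|---|---|---|
| (SL1) | $e+e\equiv_0e$ | (1S) | $1;e\equiv_0e$ |
| (SL2) | $e+f\equiv_0f+e$ | (S1) | $e;1\equiv_0e$ |
| (SL3) | $(e+f)+g\equiv_0e+(f+g)$ | (S) | $e;(f;g)\equiv_0(e;f);g$ |
| (SL4) | $e+0\equiv_0e$ | (0S) | $0;e\equiv_00$ |
| (Unroll) | $e^*\equiv_0e;e^*+1$ | (S0) | $e;0\equiv_00$ |
| (Tight) | $(e+1)^*\equiv_0e^*$ | (D1) | $e;(f+g)\equiv_0e;f+e;g$ |
| (Top) | $e\equiv_1f$ | (D2) | $(e+f);g\equiv_0e;g+f;g$ |

Two further axioms have premises:

- (SL5): $\ e\equiv_\varepsilon g,\ f\equiv_{\varepsilon'}h\vdash e+f\equiv_{\max(\varepsilon,\varepsilon')}g+h$.
- ($\lambda$-Pref): $\ e\equiv_\varepsilon f\vdash a;e\equiv_{\varepsilon'}a;f$, for $a\in A$ and $\varepsilon'\ge\lambda\varepsilon$.

From now on, $\vdash$ means derivability in REG. An assignment $\iota$ of expressions to metavariables *satisfies* $t\equiv_\varepsilon s$ if $d(\iota t,\iota s)\le\varepsilon$.

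**Theorem 3 (Soundness).** *If $\Gamma\vdash t\equiv_\varepsilon s$, then every assignment satisfying all of $\Gamma$ satisfies $t\equiv_\varepsilon s$. In particular, for $e,f\in\mathsf{Exp}$, $\vdash e\equiv_\varepsilon f$ implies $d(e,f)\le\varepsilon$.*

*Proof.* We use induction on derivations. The property holds for (Assum) and is preserved by (Subst) and (Cut). The rules (Max) and (Cont) express properties of the order on the reals.

Lemma 1(1) covers (Refl), (Symm), (Triang) and (Top). Lemma 1(2) covers (NExp) and (SL5), and Lemma 1(3) covers ($\lambda$-Pref). The remaining axioms say that languages form an idempotent semiring in which $L^*=LL^*\cup\{\langle\rangle\}$ and $(L\cup\{\langle\rangle\})^*=L^*$. These identities are immediate from the definitions. ∎

## 5 Completeness

We first rewrite the rules as properties of a distance $\delta$. We then prove that $\delta\le d$ on finite sums of words, and that these sums are dense for $\delta$.

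**Provable distance.** For $e,f\in\mathsf{Exp}$, put

$$\delta(e,f)=\inf\{\varepsilon\mid{}\vdash e\equiv_\varepsilon f\}.$$

By (Top) we have $\delta\le1$, and by soundness $d\le\delta$. By (Max), for rational $\varepsilon$,

$$\delta(e,f)<\varepsilon\quad\Longrightarrow\quad{}\vdash e\equiv_\varepsilon f.\tag{2}$$

**Lemma 4.** *The function $\delta$ is a pseudometric for which $+$, $;$ and $^*$ are nonexpansive. Moreover, $\delta(a;e,\,a;f)\le\lambda\,\delta(e,f)$ for every letter $a$.*

*Proof.* Take rationals $\varepsilon>\delta(e,f)$ and $\varepsilon'\ge\lambda\varepsilon$. Then (2) and ($\lambda$-Pref) give $\delta(a;e,\,a;f)\le\varepsilon'$. The infimum of all such $\varepsilon'$ is $\lambda\,\delta(e,f)$, whether or not $\lambda$ is rational. Likewise, nonexpansiveness follows by applying (2) and (NExp) to each rational $\varepsilon>\max_i\delta(e_i,f_i)$. The pseudometric laws follow from (Refl), (Symm) and (Triang) by taking infima. ∎

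Write $e\equiv f$ for $\vdash e\equiv_0f$. This is a congruence by (Refl), (Symm), (Triang) and (NExp). By the triangle inequality, replacing an argument of $\delta$ by a congruent expression does not change its value.

**Polynomials.** We turn words into expressions by setting $\underline{\langle\rangle}=1$ and $\underline{aw}=a;\underline w$. For a finite language $L$, let $\underline L=\sum_{w\in L}\underline w$, the empty sum being $0$. By (SL1)–(SL4), the order, bracketing and repetition of summands do not matter up to $\equiv$.

An expression $p$ is a *polynomial* if $p\equiv\underline L$ for some finite $L$. In that case $[\![p]\!]=L$ by soundness.

**Lemma 5.** *The expressions $0$, $1$ and $a$ are polynomials. If $p$ and $q$ are polynomials, so are $p+q$ and $p;q$.*

*Proof.* For the constants, take $L=\emptyset$, $\{\langle\rangle\}$ and $\{a\}$, using (S1) in the last case. For sums, $\underline L+\underline M\equiv\underline{L\cup M}$. For products, induction on $u$ with (1S) and (S) gives $\underline u;\underline v\equiv\underline{uv}$. Multiplying out by (D1) and (D2), or by (0S) or (S0) if a sum is empty, gives $\underline L;\underline M\equiv\underline{LM}$. ∎

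Both steps of the completeness proof are applications of the next inequality.

**Lemma 6.** *For every finite language $K$ and all expressions $e_w,f_w$ indexed by $w\in K$,*

$$\delta\Big(\sum_{w\in K}\underline w;e_w,\ \sum_{w\in K}\underline w;f_w\Big)\le\max_{w\in K}\ \lambda^{|w|}\,\delta(e_w,f_w).$$

*Proof.* We have $1;e\equiv e$ and $\underline{aw};e\equiv a;(\underline w;e)$. Induction on $w$ with Lemma 4 therefore gives $\delta(\underline w;e,\ \underline w;f)\le\lambda^{|w|}\delta(e,f)$. The claim follows because $+$ is nonexpansive. ∎

**Lemma 7.** *If $p$ and $q$ are polynomials, then $\delta(p,q)\le d(p,q)$.*

*Proof.* Let $p\equiv\underline L$, $q\equiv\underline M$ and $K=L\cup M$. Let $e_w$ be the expression $1$ if $w\in L$ and the expression $0$ otherwise. Define $f_w$ from $M$ in the same way. By (S1), (S0) and the semilattice laws, the two sums in Lemma 6 are congruent to $p$ and $q$.

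Now $\delta(e_w,f_w)$ is $0$ for $w\notin L\triangle M$, and is at most $1$ in any case. Hence

$$\delta(p,q)\le\max_{w\in L\triangle M}\lambda^{|w|}=d(p,q).\qquad∎$$

**Lemma 8 (Density).** *For every $e\in\mathsf{Exp}$ and every $\eta>0$, there is a polynomial $p$ with $\delta(e,p)<\eta$.*

*Proof.* We use induction on the expression. The cases of constants, sums and products follow from Lemma 5 and nonexpansiveness.

Consider $e^*$. By the induction hypothesis, there is a finite $L$ with $\delta(e,\underline L)<\eta$. Put $K=L\setminus\{\langle\rangle\}$ and $g=\underline K^{\,*}$. Either $\underline L\equiv\underline K$ or $\underline L\equiv\underline K+1$. In both cases $\underline L^{\,*}\equiv g$, using (Tight) in the second. Since star is nonexpansive,

$$\delta(e^*,g)<\eta .$$

Define $F(x)=\underline K;x+1$ for $x\in\mathsf{Exp}$. By (D2), or by (0S) if $K$ is empty, $F(x)\equiv\big(\sum_{w\in K}\underline w;x\big)+1$. Every word of $K$ has length at least one, so Lemma 6 and nonexpansiveness of $+$ give

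$$\delta(F(x),F(y))\le\lambda\,\delta(x,y).$$

By (Unroll) we have $g\equiv F(g)$, and so $\delta(g,F(y))\le\lambda\,\delta(g,y)$ for all $y$. Starting from $\delta(g,0)\le1$, we obtain $\delta(g,F^n(0))\le\lambda^n$ for all $n$. Each $F^n(0)$ is a polynomial by Lemma 5, and for large $n$,

$$\delta(e^*,F^n(0))\le\delta(e^*,g)+\lambda^n<\eta.\qquad∎$$

**Completeness result.** It remains to pass from polynomials to their limits.

**Theorem 9 (Completeness).** *Let $e,f\in\mathsf{Exp}$ and let $\varepsilon\ge0$ be rational. If $d(e,f)\le\varepsilon$, then $\vdash e\equiv_\varepsilon f$.*

*Proof.* Let $\eta>0$. By Lemma 8, there are polynomials $p,q$ with $\delta(e,p)<\eta$ and $\delta(f,q)<\eta$. Since $d\le\delta$, we also have $d(e,p)<\eta$ and $d(f,q)<\eta$. Lemma 7 and the triangle inequalities for $\delta$ and $d$ give

$$\delta(e,f)\le\delta(p,q)+2\eta\le d(p,q)+2\eta\le d(e,f)+4\eta .$$

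As $\eta$ was arbitrary, $\delta(e,f)\le d(e,f)\le\varepsilon$. By (2), $\vdash e\equiv_{\varepsilon'}f$ for every rational $\varepsilon'>\varepsilon$. The rule (Cont) now gives $\vdash e\equiv_\varepsilon f$. ∎

**Example 10.** For the pair in the introduction, take $K=\{aa\}$. Then $F^n(0)$ is congruent to the sum of the words $a^{2i}$ with $i<n$, and its $\delta$-distance from $(a;a)^*$ is at most $\lambda^n$. For $n\ge2$, Lemma 7 puts it within $\lambda^4$ of $1+a;a$. Letting $n$ grow gives $\delta((a;a)^*,\,1+a;a)\le\lambda^4$.

The proof also shows how little infinitary reasoning is needed.

**Corollary 11.** *If $d(e,f)<\varepsilon$, then $e\equiv_\varepsilon f$ has a finite derivation without (Cont). If $d(e,f)=\varepsilon$, then a single application of (Cont), as the last step, suffices.*

*Proof.* Throughout this section, including the definitions of $\delta$ and $\equiv$, read $\vdash$ as finite derivability without (Cont). That rule was used only in the last sentence of the proof of Theorem 9, so (2) and the inequality $\delta\le d$ still hold. This gives the first claim. The second follows by applying the first to every rational $\varepsilon'>\varepsilon$. ∎

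## 6 Discussion

The theory REG and the statements of Theorems 3 and 9 are due to Różowski [9], and our soundness proof is a condensed form of the same verification. What is new here is the proof of completeness. The only earlier proof we know is that of [9], which adapts a strategy of Bacci, Bacci, Larsen and Mardare for Markov chains [1]. The later axiomatisation for nondeterministic processes by Różowski, Piedeleu, Silva and Zanasi [10] also proves completeness by reproducing fixpoint approximants in the logic.

One could shorten the argument of [9] by replacing its fixpoint theory with an induction on the length up to which two languages agree. That would still require syntactic derivatives, a proof that they compute the quotients of languages, and the fundamental theorem that provably rebuilds an expression from its derivatives. The density argument needs none of these. It never even determines the language of an approximating polynomial, because soundness already places that language close to the right one. The loop axioms (Tight) and (Unroll) are each invoked at one point, and only for the star of a finite sum of words.

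The individual ideas have precedents. The closest is the work of Larsen, Fahrenberg and Thrane on simulation distances of weighted processes [6] (see also [5, Section 4.3]). They obtain completeness up to an arbitrarily small error by approximating recursive processes with nonrecursive ones. The provable distance is the standard term-model construction of [7], and Lemma 7 is akin to the treatment there of the Hausdorff distance by quantitative semilattices. Recursive behaviours arise as limits of finite terms in [2]. The estimate for $F^n(0)$ is the usual one from Banach's contraction principle, which is studied within quantitative equational logic in [8]. A similar unrolling is used in [9] to derive Salomaa's fixpoint rule, although the completeness proof there does not use it. We need no existence theorem for fixpoints, since (Unroll) supplies one.

Our argument depends on $\lambda<1$, so it does not replace the methods of [1] for undiscounted distances. It would be interesting to know whether the discounted calculus of [10] has a similar proof, with loop-free diagrams in place of polynomials.

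## References

1. G. Bacci, G. Bacci, K. G. Larsen and R. Mardare. A complete quantitative deduction system for the bisimilarity distance on Markov chains. *Logical Methods in Computer Science* 14(4:15), 2018.
2. G. Bacci, R. Mardare, P. Panangaden and G. Plotkin. An algebraic theory of Markov processes. *LICS*, 2018.
3. P. Baldan, F. Bonchi, H. Kerstan and B. König. Coalgebraic behavioral metrics. *Logical Methods in Computer Science* 14(3), 2018.
4. J. A. Brzozowski. Derivatives of regular expressions. *Journal of the ACM* 11(4), 1964.
5. U. Fahrenberg. *A Generic Approach to Quantitative Verification*. arXiv:2204.11302, 2022.
6. K. G. Larsen, U. Fahrenberg and C. Thrane. Metrics for weighted transition systems: Axiomatization and complexity. *Theoretical Computer Science* 412(28), 2011.
7. R. Mardare, P. Panangaden and G. Plotkin. Quantitative algebraic reasoning. *LICS*, 2016.
8. R. Mardare, P. Panangaden and G. Plotkin. Fixed-points for quantitative equational logics. *LICS*, 2021. arXiv:2106.15932.
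9. W. Różowski. A complete quantitative axiomatisation of behavioural distance of regular expressions. *ICALP*, LIPIcs 297, article 149, 2024. arXiv:2404.13352.
10. W. Różowski, R. Piedeleu, A. Silva and F. Zanasi. A diagrammatic axiomatisation of behavioural distance of nondeterministic processes. *ICALP*, LIPIcs 374, article 190, 2026. arXiv:2604.27268.
11. A. Salomaa. Two complete axiom systems for the algebra of regular events. *Journal of the ACM* 13(1), 1966.
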